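# Function Spaces on Collapsing Singular Manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** The retraction theorem, which reduces weighted Sobolev, Bessel potential, and Besov spaces on a singular manifold to their Euclidean models, is proved without any lower bound for the injectivity radius. Only a Sobolev bound of finite order is imposed on the metric, and this bound is shown to be necessary. Interpolation, trace, and sharp embedding theorems follow. On a complete manifold whose curvature and second fundamental form are bounded together with three derivatives, the theory holds if and only if the boundary has a uniform collar.

## 1 Introduction

The aim of this paper is a local description of function spaces on Riemannian manifolds whose ends may collapse, that is, on which balls of the natural size may have arbitrarily small relative volume. The manifolds may be incomplete and may have a boundary.

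Our starting point is the retraction theorem of H. Amann [2, Theorems 6.1, 7.1, and 12.1]. Given an $m$-dimensional Riemannian manifold $(M,g)$ and a positive function $\rho$, it concerns the spaces built on the norms
$$
u\mapsto\Bigl(\sum_{i=0}^j\bigl\|\rho^{\lambda+i}\,|\nabla^iu|_g\bigr\|_p^p\Bigr)^{1/p}
$$
and their analogues for tensor fields. It states that these spaces are retracts of $\ell_p$-sums of the classical spaces on $\mathbb R^m$ and on the half-space, by one and the same pair of maps. The interpolation, trace, and embedding theorems of [2] are derived from this fact.

The hypotheses of [2] force $(M,\rho^{-2}g)$ to have bounded geometry; see M. Disconzi, Y. Shao, and G. Simonett [11] and, for manifolds with boundary, [4, Section 3]. Thus injectivity radii have to be bounded below, and all derivatives of the curvature have to be bounded. The same holds for the theory of H. Triebel [23], for its extension by N. Große and C. Schneider [13], and for the later forms of the retraction theorem in [3] and [4]. Already a non-compact hyperbolic surface of finite area is excluded if $\rho=1$.

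A second example is the cusp $(0,1]\times\mathbb T^{m-1}$ with the metric $dz^2+z^{2\alpha}g_{\rm flat}$, where $\alpha>1$. The weight used for cusps in [2] is $\rho=z^\alpha$. The distance to the tip, $\rho=z$, is not admissible there.

We replace charts by local diffeomorphisms $f_\kappa$ from a cube or half-cube into $M$, with no restriction on the number of sheets. The rescaled metrics on these cubes are required to be uniformly equivalent to the Euclidean one and bounded in a single space $W_q^k$, where $kq>m$. Our main result (Theorems 5.1 and 6.1) is that the retraction theorem then holds for $p\le q$, up to order $k$ for tensor fields and up to order $k+1$ for functions. In particular,
$$
u\mapsto\Bigl(\sum_\kappa\rho_\kappa^{\lambda p}\,\mu_\kappa\,\|\chi_\kappa f_\kappa^*u\|_{H_p^s}^p\Bigr)^{1/p}
$$
is a norm for $H_p^{s,\lambda}$. Here $\chi_\kappa$ is a cut-off function, $\rho_\kappa$ is a value of $\rho$ on the patch, and $\mu_\kappa$ is comparable to the volume of the patch. For injective $f_\kappa$ we recover the theorem of [2], with the same maps.

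Three further results determine the scope of this theorem.

- For $q=p$ the bound on the metric is necessary (Theorem 5.3).
- If $\partial M=\emptyset$, it suffices to bound the conjugate radius from below and the Ricci tensor up to order $k-2$ (Theorem 9.1). Hence every complete manifold of bounded sectional curvature is covered, up to order three for functions.
- Let $M$ be complete, with curvature and second fundamental form bounded up to order three. Then the retraction theorem holds if and only if $\partial M$ has a uniform geodesic collar. Without a collar, even $[W_p^1,W_p^3]_{1/2}=W_p^2$ is false (Theorem 10.1).

So, of the three non-degeneracy conditions in Th. Schick's definition of bounded geometry [21], the two on injectivity radii can be dropped and the one on the collar cannot.

Non-injective charts are not new. They are the quasi-coordinates of Kähler geometry (see R. Kobayashi [18]), and H. Auvray [7] uses them to compare Sobolev norms on cusps of Poincaré type. For $\rho=1$ and $\partial M=\emptyset$ our hypothesis is essentially a bound for the weak norm of P. Petersen, G. Wei, and R. Ye [19], who introduced it in order to smooth metrics. Counting preimages under the exponential map goes back to J. Cheeger, M. Gromov, and M. Taylor [8]. It has recently served A. Deleporte, J. Lagacé, and M. Rouveyrol [10] to remove the injectivity radius from a spectral inequality.

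Several individual results on Sobolev spaces are also known without an injectivity radius bound. We mention Sobolev inequalities with volume weights (E. Hebey [15]), density theorems (S. Honda, L. Mari, M. Rimoldi, and G. Veronelli [17]), and the Calderón–Zygmund inequality (Y. Han and B. Wang [14]). We know of no earlier retraction theorem in this generality, and of no earlier proof that the collar is necessary.

Section 2 contains definitions and examples. In Section 3 we show that the number of sheets of $f_\kappa$ is essentially constant. This allows us to average over the sheets, which leads in Sections 4–6 to the retraction theorem. Traces and embeddings are treated in Sections 7 and 8, for scalar functions only. The geometric criteria are proved in Sections 9 and 10.

## 2 Weak Singularity Data

Manifolds are smooth, separable, and metrizable, with possibly empty boundary, and Riemannian metrics are smooth. We write $g_m$ for the Euclidean metric, $\mathbb H^m:=[0,\infty)\times\mathbb R^{m-1}$, and $Q:=(-1,1)^m$. The symbol $\mathcal D$ indicates smooth sections with compact support, which may meet the boundary. Constants $c\ge1$ are independent of indices, points, and sections, and $a\sim b$ means $a/c\le b\le ca$.

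Let $(M,g)$ be $m$-dimensional and $\rho\in C(M,(0,\infty))$. A *parametrization* is a local diffeomorphism of manifolds with boundary
$$
f_\kappa\colon Q_\kappa\to M,\qquad Q_\kappa\in\{Q,\ Q\cap\mathbb H^m\}.
$$
Thus $f_\kappa$ is an open map and $f_\kappa^{-1}(\partial M)$ is the manifold boundary $\partial Q_\kappa$. We put
$$
U_\kappa:=f_\kappa(Q_\kappa),\quad U_\kappa^t:=f_\kappa(tQ_\kappa),\quad \rho_\kappa:=\rho(f_\kappa(0)),\quad g_\kappa:=\rho_\kappa^{-2}f_\kappa^*g .
$$
A countable family $\{f_\kappa\,;\,\kappa\in\mathfrak K\}$ of parametrizations is a *weak singularity datum* for $(M,g,\rho)$ if
$$
\begin{aligned}
&\text{(i)}&&\text{the sets }U_\kappa^r\text{ cover }M\text{ for some }r\in(0,1),\text{ and no point lies in more than }c\text{ of the }U_\kappa;\\
&\text{(ii)}&&f_\kappa^*\rho\sim\rho_\kappa\ \text{ and }\ g_\kappa\sim g_m .
\end{aligned}\tag{2.1}
$$
Let $k\ge1$ be an integer, $1\le q\le\infty$, and $kq>m$. The datum is *of class* $(k,q)$ if
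$$
\|g_\kappa\|_{W_q^k(Q_\kappa)}\le c,\qquad\kappa\in\mathfrak K.\tag{2.2}
$$
Nothing is assumed about coordinate changes or about derivatives of $\rho$.

**Examples 2.1.** (a) The inverses of the charts of a singularity datum in the sense of [2] form a weak datum of class $(k,\infty)$ for every $k$, by [2, Lemma 3.1].

(b) Consider the cusp of the introduction, with $m\ge2$, $\mathbb T^{m-1}=\mathbb R^{m-1}/\mathbb Z^{m-1}$, and $\rho=z$. Let $Q_0$ be the half-cube, $Q_j:=Q$ for $j\ge1$, and
$$
f_j(y^1,y'):=\bigl(e^{-j-y^1},\ e^{(\alpha-1)j}y'+\mathbb Z^{m-1}\bigr).
$$
Then $g_j=e^{-2y^1}(dy^1)^2+e^{-2\alpha y^1}|dy'|^2$ does not depend on $j$. Hence this is a weak datum of class $(k,\infty)$ for every $k$.

(c) If $M$ is non-compact and all $f_\kappa$ are injective, then (2.1) implies that $\rho^{-2}g$ has infinite volume. Thus no injective datum exists in (b). Nor does one exist, for $\rho=1$, on a non-compact complete locally symmetric space of finite volume. These spaces have weak data of class $(k,\infty)$ for every $k$, by Theorem 9.2.

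## 3 Counting Sheets

In this section only (2.1) is used. Lengths and balls in $M$ refer to $\hat g:=\rho^{-2}g$. By (2.1)(ii) we can fix $L\ge1$ with
$$
L^{-1}|\xi|\le|df_\kappa\,\xi|_{\hat g}\le L|\xi| .
$$

**Lemma 3.1.** (i) *Let $y\in tQ_\kappa$ with $t<1$. Every piecewise $C^1$ path which starts at $f_\kappa(y)$ and has length $l<(1-t)/L$ has a unique lift starting at $y$. The lift has length at most $Ll$.*

(ii) *Suppose $r<1$ and that for each $x\in M$ there is a parametrization $f_x$ with $x\in f_x(rQ_x)$. If (2.1)(ii) holds uniformly in $x$, then a subfamily is a weak singularity datum.*

*Proof.* (1) A partial lift has length at most $Ll<1-t$. So it stays in a compact subset of $Q_\kappa$ and has a limit at the end of its interval. There it can be continued, since $f_\kappa$ is a local diffeomorphism. Lifts through a local homeomorphism are unique. This proves (i), using (2.1)(ii) only.

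(2) Fix $r'\in(r,1)$ and put $\delta:=(r'-r)/L$. By (i), $f_x(r'Q_x)$ contains the ball $B(x,\delta)$. Let $S$ be a maximal $\delta$-separated subset of $M$. It is countable, and the sets $f_x(r'Q_x)$, $x\in S$, cover $M$.

Since the $f_x$ are $L$-Lipschitz, each $\delta$-ball is covered by $c$ balls of radius $\delta/4$. If some $\delta/4$-balls cover $B(z,R)$, then the concentric $\delta$-balls cover $B(z,R+\delta/2)$. By induction, $B(z,R)$ is covered by $c(R)$ balls of radius $\delta/4$, so it contains at most $c(R)$ points of $S$. As $f_x(Q_x)$ has diameter at most $2\sqrt m\,L$, we obtain (2.1)(i). ∎

Let $B_\kappa(y,\delta)$ be the intersection of $Q_\kappa$ with the open Euclidean $\delta$-ball about $y$. We set
$$
n_\kappa(x,t):=\operatorname{card}\bigl(f_\kappa^{-1}(x)\cap tQ_\kappa\bigr),\qquad
N_\kappa(y,\delta):=\operatorname{card}\bigl(f_\kappa^{-1}(f_\kappa(y))\cap B_\kappa(y,\delta)\bigr),
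$$
and
$$
n_\kappa:=n_\kappa\bigl(f_\kappa(0),1/2\bigr),\qquad \mu_\kappa:=\rho_\kappa^m/n_\kappa .
$$
The fibers of $f_\kappa$ are closed and discrete, so $1\le n_\kappa<\infty$. In general $(n_\kappa)$ is unbounded.

**Lemma 3.2.** *Let $1/2\le t<1$ and $\delta>0$. With constants which may depend on $t$ and $\delta$:*

(i) *$n_\kappa(x,t)\le c\,n_\kappa$ for $x\in M$.*

(ii) *$N_\kappa(y,\delta)\ge n_\kappa/c$ for $y\in tQ_\kappa$.*

(iii) *$\operatorname{vol}_g(U_\kappa^t)\sim\mu_\kappa$.*

(iv) *The family $(U_\kappa^t)$ is locally finite, and $\mathfrak N(\kappa):=\{\iota\,;\,U_\iota^t\cap U_\kappa^t\ne\emptyset\}$ has at most $c$ elements. Moreover, $\rho_\iota\sim\rho_\kappa$ and $n_\iota\sim n_\kappa$ for $\iota\in\mathfrak N(\kappa)$.*

*Proof.* (1) We first construct local coordinate changes, as in [19, Section 2]. Suppose $y\in tQ_\kappa$, $y'\in tQ_\iota$, and $f_\kappa(y)=f_\iota(y')$. Put $\delta_1:=(1-t)/L^2$. For $z\in B_\kappa(y,\delta_1)$ lift the image of the segment $[y,z]$ through $f_\iota$, starting at $y'$, and call the end point $Tz$. By the homotopy lifting property $T$ is continuous. Furthermore,
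$$
f_\iota\circ T=f_\kappa,\qquad |Tz-y'|\le L^2|z-y| .
$$
Define $T'$ in the same way, with the roles of $y$ and $y'$ interchanged. On the connected set $B_\kappa(y,\delta_1/L^2)$ the map $T'T$ is a lift of $f_\kappa$ which fixes $y$. Hence it is the identity, and $T$ is injective there. Consequently,
$$
N_\kappa(y,\delta/L^2)\le N_\iota(y',\delta),\qquad\delta\le\delta_1 .
$$
Now divide $tQ_\kappa$ into $c(\delta)$ sets of diameter less than $\delta/L^2$, and apply this inequality in each set which meets the fiber. We get
$$
n_\kappa\bigl(f_\iota(y'),t\bigr)\le c(t,\delta)\,N_\iota(y',\delta),\qquad y'\in tQ_\iota,\quad\kappa,\iota\in\mathfrak K.\tag{3.1}
$$
By monotonicity, (3.1) holds for all $\delta>0$.

(2) Fix $t<t'<t''<1$ and put $\delta':=\min\{t'-t,(t''-t')/L^2\}$. Let $y,z\in tQ_\kappa$ satisfy $|y-z|<\delta'$. Lift the image of $[y,z]$ at each preimage of $f_\kappa(y)$ in $t'Q_\kappa$. The lifts end at distinct points of $t''Q_\kappa$. So, by (3.1) with $t''$ in place of $t$,
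$$
n_\kappa(f_\kappa(y),t')\le n_\kappa(f_\kappa(z),t'')\le c\,N_\kappa(z,\delta')\le c\,n_\kappa(f_\kappa(z),t').
$$
Each point of $tQ_\kappa$ is reached from $0$ in a bounded number of such steps. Also, (3.1) gives $n_\kappa\le n_\kappa(f_\kappa(0),t')\le cN_\kappa(0,1/2)\le cn_\kappa$. Therefore
$$
n_\kappa(x,t')\sim n_\kappa,\qquad x\in U_\kappa^t.\tag{3.2}
$$
This implies (i). Together with (3.1) for $t'$ it implies (ii).

(3) The area formula gives $\int_Mn_\kappa(x,t)\,dV_g\sim\rho_\kappa^m$, and the same holds for $t'$. Hence $\rho_\kappa^m\le cn_\kappa\operatorname{vol}_g(U_\kappa^t)$ by (i), and $n_\kappa\operatorname{vol}_g(U_\kappa^t)\le c\rho_\kappa^m$ by (3.2). This is (iii).

(4) If $U_\iota^t$ meets $B(x,(1-t)/L)$, then $x\in U_\iota$ by Lemma 3.1(i). This happens for at most $c$ indices $\iota$. Since $U_\kappa^t$ is covered by $c$ such balls, the first part of (iv) follows. Let $x=f_\iota(y')\in U_\kappa^t$ with $y'\in tQ_\iota$. Then $\rho_\kappa\sim\rho(x)\sim\rho_\iota$. By (3.1) and (3.2),
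$$
n_\kappa\le c\,n_\kappa(x,t')\le c\,N_\iota(y',\delta')\le c\,n_\iota(x,t')\le c\,n_\iota .
$$
The converse inequality holds by symmetry. ∎

## 4 Uniform Estimates

In Sections 4–8 we assume:

- a weak singularity datum for $(M,g,\rho)$ is given;
- $V=T_\tau^\sigma M$ is the real or complexified bundle of $(\sigma,\tau)$-tensors, and $\lambda\in\mathbb R$.

If the datum is of class $(k,q)$, we put $k_V:=k+1$ for $\sigma=\tau=0$, and $k_V:=k$ otherwise.

Let $\nabla_\kappa$ be the Levi-Civita connection of $g_\kappa$, which is also that of $f_\kappa^*g$. For tensor fields $u$ on $M$ and $v$ on $Q_\kappa$ we set
$$
D_ju:=\sum_{i=0}^j\rho^{\tau-\sigma+i}\,|\nabla^iu|_g,\qquad D_{j,\kappa}v:=\sum_{i=0}^j|\nabla_\kappa^iv|_{g_m}.
$$
If $v$ has compact support in $Q_\kappa$, its *transfer* is
$$
(f_{\kappa!}v)(x):=\sum_{f_\kappa(y)=x}(d_yf_\kappa)_*v(y).
$$
A partition of unity on $\operatorname{supp}v$ writes $f_{\kappa!}v$ as a finite sum of push-forwards by diffeomorphisms. So $f_{\kappa!}$ preserves smoothness and compact supports, and $\nabla f_{\kappa!}=f_{\kappa!}\nabla_\kappa$. Since $f_\kappa^*|u|_g=\rho_\kappa^{\sigma-\tau}|f_\kappa^*u|_{g_\kappa}$, we have
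$$
f_\kappa^*(D_ju)\sim D_{j,\kappa}(f_\kappa^*u),\qquad D_j(f_{\kappa!}v)\le c\,f_{\kappa!}(D_{j,\kappa}v).\tag{4.1}
$$

Let $1/2\le t<1$ and $1\le p\le\infty$. For functions $a$ on $M$ and $b$ supported in $tQ_\kappa$,
$$
\|f_\kappa^*a\|_{L_p(tQ_\kappa)}\le c\,\mu_\kappa^{-1/p}\|a\|_{L_p(U_\kappa)},\qquad
\|n_\kappa^{-1}f_{\kappa!}b\|_{L_p(M)}\le c\,\mu_\kappa^{1/p}\|b\|_{L_p(Q_\kappa)}.\tag{4.2}
$$
Both estimates follow from the area formula and Lemma 3.2(i). For the second one with $p<\infty$, note that Hölder's inequality gives $|n_\kappa^{-1}f_{\kappa!}b|^p\le c\,n_\kappa^{-1}f_{\kappa!}(|b|^p)$.

In the next lemma $\|\cdot\|_{j,p}$ is the Euclidean Sobolev norm on $tQ_\kappa$.

**Lemma 4.1.** *Let the datum be of class $(k,q)$, and let $1\le p\le q$ and $K\ge k$.*

(i) *$\|av\|_{j,p}\le c\|a\|_{K,q}\|v\|_{j,p}$ for $j\le K$. If $a\ge1/c$ and $\|a\|_{K,q}\le c$, then $\|a^\gamma\|_{K,q}\le c(\gamma)$ for $\gamma\in\mathbb R$.*

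(ii) *$\|D_{j,\kappa}v\|_{0,p}\sim\|v\|_{j,p}$ for $j\le k_V$.*

*Proof.* (1) For $0\le l\le K$ define $p_l\in[p,\infty]$ by $1/p_l:=1/p-l/(Kq)$. As $Kq>m$, we have $W_q^{K-l}\hookrightarrow L_{Kq/l}$ and $W_p^l\hookrightarrow L_{p_l}$. The second embedding is compact if $l\ge1$. By Hölder's inequality,
$$
\|ab\|_{0,p}\le c\,\|a\|_{K-l,q}\|b\|_{0,p_l}.\tag{4.3}
$$
Applying this to $\partial^\alpha a\,\partial^\beta v$ with $l=|\alpha|$ gives the first claim of (i). The second follows from the chain rule and Hölder's inequality, since $\partial^\alpha a$ is bounded in $L_{Kq/|\alpha|}$.

(2) By (i) and Cramer's rule, the Christoffel symbols $\Gamma$ of $g_\kappa$ are bounded in $W_q^{k-1}$. Let $1\le j\le k$ and $|\alpha|+|\beta|\le j-1$. We use (4.3) with $K=k$ and $l=|\alpha|+1$, followed by Ehrling's lemma. This yields, for each $\varepsilon>0$,
$$
\|\partial^\alpha\Gamma\,\partial^\beta v\|_{0,p}\le c\,\|\partial^\beta v\|_{0,p_l}\le\varepsilon\|v\|_{j,p}+c(\varepsilon)\|v\|_{0,p}.
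$$
The difference $\nabla_\kappa v-\partial v$ is bilinear in $\Gamma$ and $v$. Hence
$$
\|v\|_{j,p}\sim\|v\|_{0,p}+\|\nabla_\kappa v\|_{j-1,p}
$$
for tensor fields of any type. For functions this also holds if $j=k+1$, because $\nabla_\kappa v=dv$. Induction on $j$ proves (ii). ∎

A *localization system* is a family $\chi_\kappa\in\mathcal D(tQ_\kappa,[0,1])$, for some fixed $t\in[1/2,1)$, with two properties. The derivatives of each order are bounded uniformly in $\kappa$. Each $x\in M$ can be written as $x=f_\kappa(y)$ with $\chi_\kappa(y)\ge1/c$. For instance, we may use one cut-off function which equals $1$ on $rQ$.

We fix such a system and set
$$
\Theta:=\sum_\kappa n_\kappa^{-1}f_{\kappa!}(\chi_\kappa^2),\qquad\omega_\kappa:=\chi_\kappa/f_\kappa^*\Theta .
$$

**Lemma 4.2.** *$\Theta$ is smooth and $\Theta\sim1$. If the datum is of class $(k,q)$, then $\|\omega_\kappa\|_{k+1,q}\le c$.*

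*Proof.* The sum is locally finite and bounded, by Lemma 3.2(i) and (iv). Given $x$, choose $\kappa$ and $y$ as in the definition of a localization system. Then $\chi_\kappa\ge1/c$ on a ball $B_\kappa(y,\delta)$ of fixed radius. So $\Theta(x)\ge1/c$ by Lemma 3.2(ii).

Let the datum be of class $(k,q)$. Lemma 4.1(ii), (4.1), (4.2), and Lemma 3.2(iv) give
$$
\|f_\kappa^*\Theta\|_{k+1,q}
\le c\sum_{\iota\in\mathfrak N(\kappa)}\mu_\kappa^{-1/q}\bigl\|n_\iota^{-1}f_{\iota!}\bigl(D_{k+1,\iota}(\chi_\iota^2)\bigr)\bigr\|_{L_q(M)}
\le c\sum_{\iota\in\mathfrak N(\kappa)}(\mu_\iota/\mu_\kappa)^{1/q}\le c .
$$
Now apply Lemma 4.1(i) with $K=k+1$. ∎

## 5 Sobolev Spaces

For $p<\infty$ we define $W_p^{j,\lambda}(V)$ as in [2], by completing $\mathcal D(M,V)$ in $L_{1,\rm loc}$ with respect to
$$
\|u\|_{j,p;\lambda}:=\|\rho^\lambda D_ju\|_{L_p(M)} .
$$
For $p=\infty$ the same symbol denotes the space of $C^j$ sections for which this norm is finite, called $BC^{j,\lambda}(V)$ in [2]. Correspondingly, the model space $W_\infty^j$ is $BC^j$.

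Let $\mathbb X_\kappa$ be $\mathbb R^m$ if $Q_\kappa=Q$, and $\mathbb H^m$ otherwise. We write $\ell_p(\mathbf W_p^j)$ for the $\ell_p$-sum of the spaces $W_p^j(\mathbb X_\kappa)$ of $(\sigma,\tau)$-tensor fields, and similarly for other scales. Put
$$
\varphi_\kappa u:=\chi_\kappa f_\kappa^*u,\qquad\psi_\kappa v:=n_\kappa^{-1}f_{\kappa!}(\omega_\kappa v),\qquad a_\kappa=a_\kappa(\lambda,p):=\rho_\kappa^\lambda\mu_\kappa^{1/p},
$$
and
$$
\varphi_p^\lambda u:=(a_\kappa\varphi_\kappa u)_{\kappa\in\mathfrak K},\qquad\psi_p^\lambda\mathbf v:=\sum_\kappa a_\kappa^{-1}\psi_\kappa v_\kappa .
$$
For a scalar function $b$ we have $f_{\kappa!}(b\,f_\kappa^*u)=(f_{\kappa!}b)\,u$. Hence
$$
\sum_\kappa\psi_\kappa\varphi_\kappa u=\Theta^{-1}\sum_\kappa n_\kappa^{-1}f_{\kappa!}(\chi_\kappa^2)\,u=u.\tag{5.1}
$$
A *retraction* is a bounded linear map with a bounded right inverse, called a *coretraction*.

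**Theorem 5.1.** *Let the datum be of class $(k,q)$, and let $1\le p\le q$ and $0\le j\le k_V$. Then $\psi_p^\lambda$ is a retraction from $\ell_p(\mathbf W_p^j)$ onto $W_p^{j,\lambda}(V)$, and $\varphi_p^\lambda$ is a coretraction.*

*Proof.* (1) We prove a little more. Suppose $K\in\{k,k+1\}$, $j\le\min\{K,k_V\}$, and $\beta_\kappa\in\mathcal D(tQ_\kappa)$ with $\|\beta_\kappa\|_{K,q}\le c$. We claim that
$$
u\mapsto(a_\kappa\beta_\kappa f_\kappa^*u),\qquad\mathbf v\mapsto\sum_\kappa(a_\kappa n_\kappa)^{-1}f_{\kappa!}(\beta_\kappa v_\kappa)\tag{5.2}
$$
are bounded maps from $W_p^{j,\lambda}(V)$ into $\ell_p(\mathbf W_p^j)$ and back. The theorem then follows from Lemma 4.2 and (5.1).

(2) By Lemma 4.1, (4.1), and (4.2),
$$
a_\kappa\|\beta_\kappa f_\kappa^*u\|_{j,p}\le c\,a_\kappa\|f_\kappa^*(D_ju)\|_{L_p(tQ_\kappa)}\le c\,\|\rho^\lambda D_ju\|_{L_p(U_\kappa)}.
$$
We take the $\ell_p$-norm and use (2.1)(i). This gives the estimate for the first map.

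(3) For the same reasons,
$$
\bigl\|(a_\kappa n_\kappa)^{-1}f_{\kappa!}(\beta_\kappa v_\kappa)\bigr\|_{j,p;\lambda}\le c\,\|D_{j,\kappa}(\beta_\kappa v_\kappa)\|_{0,p}\le c\,\|v_\kappa\|_{W_p^j(\mathbb X_\kappa)}.
$$
Each point lies in the supports of at most $c$ summands. This gives the estimate for the second map.

(4) By Lemma 3.2(iv), the maps (5.2) send test sections to finitely supported families of test sections, and conversely. For $p<\infty$ these are dense in the respective spaces, so the claim follows. For $p=\infty$ it suffices to note that the sum in (5.2) is locally finite. ∎

**Remarks 5.2.** (a) In Example 2.1(a) we have $n_\kappa=1$ and $a_\kappa=\rho_\kappa^{\lambda+m/p}$. Let $(\pi_\kappa^2)$ be the partition of unity used in [2], and take $\chi_\kappa:=f_\kappa^*\pi_\kappa$. Then $\Theta=1$, and our maps are those of [2]. Thus Theorem 5.1 contains [2, Theorems 6.1 and 6.3] as far as the Banach spaces are concerned.

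(b) Let $p<\infty$. Step (2) applies to each $u\in W^j_{p,\rm loc}$ with $\|u\|_{j,p;\lambda}<\infty$. By (5.1), each such $u$ belongs to $W_p^{j,\lambda}(V)$ and is therefore a limit of test sections.

We shall need the scalar functions
$$
w_\kappa:=\sum_{\iota\in\mathfrak N(\kappa)}\psi_\iota\chi_\iota\in\mathcal D(M).\tag{5.3}
$$
By (5.1), $w_\kappa=1$ on $U_\kappa^t$. By Lemma 3.2(iv), $w_\kappa$ is the image under $\psi_p^\lambda$ of a family whose norm in $\ell_p(\mathbf W_p^j)$ is at most $c(j)a_\kappa$.

The next theorem shows that (2.2) is necessary when $q=p$, up to shrinking the cubes.

**Theorem 5.3.** *Let any weak singularity datum be given, and let $k\ge1$, $1\le p\le\infty$, and $kp>m$. Suppose $\chi_\kappa=1$ on $r'Q_\kappa$ for some $r'\in(r,1)$. Assume that $\psi_p^\lambda\colon\ell_p(\mathbf W_p^k)\to W_p^{k,\lambda}$ is bounded for functions, and that $\varphi_p^\lambda\colon W_p^{k,\lambda}\to\ell_p(\mathbf W_p^k)$ is bounded for $(0,2)$-tensor fields. Then the maps $y\mapsto f_\kappa(r'y)$ form a datum of class $(k,p)$.*

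*Proof.* The first assumption gives $\|w_\kappa\|_{k,p;\lambda}\le ca_\kappa$. Put $u:=\rho_\kappa^{-2}w_\kappa g$. Since $\nabla g=0$, and $\rho\sim\rho_\kappa$ on $\operatorname{supp}w_\kappa$, we get $\|u\|_{k,p;\lambda}\le ca_\kappa$. On the other hand, $\varphi_\kappa u=\chi_\kappa g_\kappa$. So the second assumption yields $\|g_\kappa\|_{W_p^k(r'Q_\kappa)}\le c$. ∎

## 6 Bessel Potential and Besov Spaces

From now on $1<p<\infty$ and $p':=p/(p-1)$. In Sections 6–8 the datum is of class $(k,q)$. We put $H_p^{j,\lambda}:=W_p^{j,\lambda}$ and
$$
H_p^{s,\lambda}:=[W_p^{j,\lambda},W_p^{j+1,\lambda}]_{s-j},\qquad B_p^{s,\lambda}:=(W_p^{j,\lambda},W_p^{j+1,\lambda})_{s-j,p},\qquad j<s<j+1 .
$$
For integers $j\ge1$ we set $B_p^{j,\lambda}:=(W_p^{j-1,\lambda},W_p^{j+1,\lambda})_{1/2,p}$.

Let $\mathfrak F\in\{H,B\}$, and let $\mathring{\mathfrak F}$ indicate the closure of the test sections supported in the interior. Following [2], we define
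$$
\mathfrak F_p^{s,\lambda}(V):=\bigl(\mathring{\mathfrak F}_{p'}^{-s,-\lambda}(V')\bigr)',\qquad s<0,
$$
by means of the pairing $\int_M\langle\cdot,\cdot\rangle\,dV_g$. The same definitions are used on $\mathbb X_\kappa$, where they give the classical spaces if $s\ge0$.

We call $(s,p)$ *admissible* if either $0\le s\le k_V$ and $p\le q$, or $-k\le s<0$ and $p'\le q$. For $\mathfrak F=B$ the values $s=-k,\,0,\,k_V$ are excluded.

**Theorem 6.1.** *If $(s,p)$ is admissible, then $\psi_p^\lambda$ is a retraction from $\ell_p(\boldsymbol{\mathfrak F}_p^s)$ onto $\mathfrak F_p^{s,\lambda}(V)$, with coretraction $\varphi_p^\lambda$.*

*Proof.* (1) Let $(A_\kappa,B_\kappa)$ be interpolation couples, $0<\theta<1$, and $1/p_\theta:=(1-\theta)/p_0+\theta/p_1$. By [22, Theorem 1.18.1],
$$
[\ell_{p_0}(A_\kappa),\ell_{p_1}(B_\kappa)]_\theta=\ell_{p_\theta}([A_\kappa,B_\kappa]_\theta),\qquad(\ell_p(A_\kappa),\ell_p(B_\kappa))_{\theta,p}=\ell_p((A_\kappa,B_\kappa)_{\theta,p}).\tag{6.1}
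$$
So the case $s\ge0$ follows from Theorem 5.1 by interpolation.

(2) Let $s<0$. Put $a_\kappa':=a_\kappa(-\lambda,p')$ and $J_\kappa:=\sqrt{\det g_\kappa}$. For sections of $V'$ define
$$
Su:=(a_\kappa'\omega_\kappa J_\kappa f_\kappa^*u),\qquad T\mathbf v:=\sum_\kappa(a_\kappa'n_\kappa)^{-1}f_{\kappa!}(\chi_\kappa J_\kappa^{-1}v_\kappa).
$$
By Lemma 4.1(i) these maps have the form (5.2) with $K=k$, and $TS=\mathrm{id}$ by (5.1). By interpolation they are bounded between $\mathfrak F_{p'}^{-s,-\lambda}(V')$ and $\ell_{p'}(\boldsymbol{\mathfrak F}_{p'}^{-s})$. They preserve test sections supported in the interior, so they act between the closures of these.

We have $f_\kappa^*dV_g=\rho_\kappa^mJ_\kappa\,dy$ and $a_\kappa a_\kappa'=\rho_\kappa^m/n_\kappa$. Thus the area formula shows that the dual maps $S'$ and $T'$ agree with $\psi_p^\lambda$ and $\varphi_p^\lambda$, respectively, on test sections. They are the required extensions, and $S'T'=\mathrm{id}$. ∎

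We write $\xi_\theta:=(1-\theta)\xi_0+\theta\xi_1$ for $\xi\in\{s,\lambda\}$. Equality of Banach spaces is understood up to equivalent norms.

**Corollary 6.2.** *Let $s_0,s_1\ge0$ and $\lambda_0,\lambda_1\in\mathbb R$, and let the pairs $(s,p)$ occurring on the left be admissible. Then*
$$
[H_{p_0}^{s_0,\lambda_0},H_{p_1}^{s_1,\lambda_1}]_\theta=H_{p_\theta}^{s_\theta,\lambda_\theta},\qquad(\mathfrak F_p^{s_0,\lambda_0},\mathfrak F_p^{s_1,\lambda_1})_{\theta,p}=B_p^{s_\theta,\lambda_\theta},
$$
*where $s_0\ne s_1$ in the second formula.*

*Proof.* The maps $u\mapsto(\varphi_\kappa u)$ and $\mathbf v\mapsto\sum\psi_\kappa v_\kappa$ do not depend on $s$, $p$, or $\lambda$. They exhibit $\mathfrak F_p^{s,\lambda}$ as a retract of the $\ell_p$-sum of the spaces $\mathfrak F_p^s(\mathbb X_\kappa)$, with norms multiplied by $a_\kappa(\lambda,p)$. Furthermore,
$$
a_\kappa(\lambda_0,p_0)^{1-\theta}a_\kappa(\lambda_1,p_1)^\theta=a_\kappa(\lambda_\theta,p_\theta).
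$$
Now use (6.1) and the same formulas on $\mathbb X_\kappa$ [22, Sections 2.4 and 2.10]. ∎

In particular, $W_p^{j,\lambda}=[W_p^{j-1,\lambda},W_p^{j+1,\lambda}]_{1/2}$ for $1\le j<k_V$ and $p\le q$. This is the definition of $H_p^{j,\lambda}$ used in [2].

## 7 Traces

Suppose $m\ge2$ and $\partial M\ne\emptyset$, and let $\nu$ be the inner unit normal. For a function $u$ put $\gamma_ju:=\nabla^ju(\nu,\dots,\nu)|_{\partial M}$. Spaces on $\partial M$ are formed with the restrictions of $g$ and $\rho$. The trace spaces turn out to be those of [2, Theorem 10.1], although $M$ and $\partial M$ may both collapse.

**Theorem 7.1.** *Let $q=\infty$ and $j+1/p<s\le k$. Then $\gamma_j$ is a retraction from $\mathfrak F_p^{s,\lambda}(M)$ onto $B_p^{s-j-1/p,\,\lambda+j+1/p}(\partial M)$. It has a coretraction $\gamma_j^c$ with $\gamma_i\gamma_j^c=0$ for $i<j$.*

*Proof.* (1) Restricting $f_\kappa$ and $\chi_\kappa$ to the non-empty sets $\partial Q_\kappa$ gives a datum of class $(k,\infty)$ and a localization system for $\partial M$. We mark the associated objects by a dot. The fiber of $f_\kappa$ over a boundary point lies in $\partial Q_\kappa$. Hence $\dot n_\kappa=n_\kappa$, $\dot\Theta=\Theta|_{\partial M}$, and
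$$
\dot a_\kappa(\lambda+j+1/p,p)=\rho_\kappa^j\,a_\kappa(\lambda,p).\tag{7.1}
$$

(2) Let $\gamma_{j,\kappa}$ be the trace operator of order $j$ for $g_\kappa$. Then
$$
\dot f_\kappa^*\gamma_j=\rho_\kappa^{-j}\gamma_{j,\kappa}f_\kappa^*,\qquad\gamma_jf_{\kappa!}=\rho_\kappa^{-j}\dot f_{\kappa!}\gamma_{j,\kappa}.\tag{7.2}
$$
The operator $\gamma_{j,\kappa}$ is a linear combination of the boundary values of $\partial^\alpha$, $|\alpha|\le j$. Its coefficients are bounded in $BC^{k-j}$, so they are uniformly bounded multipliers for $B_p^{s-j-1/p}$. The coefficient of $\partial_1^j$ is $b_\kappa:=(g_\kappa^{11})^{j/2}\sim1$.

By the half-space trace theorem [22, Section 2.9], $v\mapsto\partial^\alpha v|_{\partial\mathbb H^m}$ is bounded from $\mathfrak F_p^s(\mathbb H^m)$ into $B_p^{s-j-1/p}(\mathbb R^{m-1})$ for $|\alpha|\le j$. Moreover, there is a bounded map $E_j$ in the opposite direction with $\partial_1^iE_jw|_{\partial\mathbb H^m}=\delta_{ij}w$ for $i\le j$.

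(3) Choose $\tilde\chi\in\mathcal D(Q,[0,1])$ equal to $1$ on $tQ$. It defines another localization system, and
$$
\dot\varphi_\kappa\gamma_ju=\rho_\kappa^{-j}\chi_\kappa\gamma_{j,\kappa}(\tilde\chi f_\kappa^*u).
$$
So $\gamma_j$ is bounded, by step (2), (7.1), and Theorem 6.1.

(4) Put $v_\kappa:=\rho_\kappa^jE_j(b_\kappa^{-1}\dot\varphi_\kappa w)$ and $\gamma_j^cw:=\sum\psi_\kappa v_\kappa$, the sum being taken over the half-cubes. This map is bounded for the same reasons. All derivatives of $v_\kappa$ of order at most $j$, except $\partial_1^jv_\kappa$, vanish on the boundary. Hence
$$
\gamma_{i,\kappa}(\omega_\kappa v_\kappa)=\delta_{ij}\,\rho_\kappa^j\,\dot\omega_\kappa\dot\varphi_\kappa w,\qquad i\le j .
$$
Now (7.2) and (5.1) for $\partial M$ give $\gamma_i\gamma_j^cw=\delta_{ij}w$. ∎

## 8 Embedding Theorems

In contrast to traces, embeddings are affected by collapsing. The exact condition is as follows.

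**Theorem 8.1.** *Let $(s_0,p_0)$ and $(s_1,p_1)$ be admissible, with $s_0\ge0$, $p_1\le p_0$, and $s_1-m/p_1\ge s_0-m/p_0$. Put*
$$
e_\kappa:=\rho_\kappa^{\lambda_0-\lambda_1}\mu_\kappa^{1/p_0-1/p_1}.
$$

(i) *$\mathfrak F_{p_1}^{s_1,\lambda_1}(M)\hookrightarrow\mathfrak F_{p_0}^{s_0,\lambda_0}(M)$ if and only if $(e_\kappa)$ is bounded.*

(ii) *Suppose $s_1-m/p_1>s_0-m/p_0$. Then this embedding exists and is compact if and only if $(e_\kappa)\in c_0$.*

*Proof.* (1) We have $e_\kappa=a_\kappa(\lambda_0,p_0)/a_\kappa(\lambda_1,p_1)$. With $\tilde\chi\in\mathcal D(Q)$ equal to $1$ on $tQ$, (5.1) gives
$$
\mathrm{id}=\psi_{p_0}^{\lambda_0}\circ\operatorname{diag}(e_\kappa\tilde\chi)\circ\varphi_{p_1}^{\lambda_1}.
$$
Multiplication by $\tilde\chi$ is bounded from $\mathfrak F_{p_1}^{s_1}(\mathbb X_\kappa)$ into $\mathfrak F_{p_0}^{s_0}(\mathbb X_\kappa)$, and it is compact in case (ii). Since $\ell_{p_1}\hookrightarrow\ell_{p_0}$, both conditions are sufficient.

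(2) The functions $w_\kappa/a_\kappa(\lambda_1,p_1)$, see (5.3), are bounded in $\mathfrak F_{p_1}^{s_1,\lambda_1}$. By Lemma 3.2(iii) their norms in $W_{p_0}^{0,\lambda_0}$ are at least $e_\kappa/c$. This proves necessity in (i). Their supports form a locally finite family, so a convergent sequence of them, with distinct indices, has limit $0$. This proves necessity in (ii). ∎

If all $f_\kappa$ are injective, then $e_\kappa=1$ for $\lambda_0=\lambda_1+m/p_1-m/p_0$. This is the shift of weights in [2, Theorem 14.2(i)]. In Example 2.1(b) we have $\mu_\kappa\sim\rho_\kappa^{d}$ with $d:=1+\alpha(m-1)$, so condition (i) reads $\lambda_0-\lambda_1\ge d(1/p_1-1/p_0)$.

## 9 Curvature Conditions

In the last two sections $m\ge2$. We first derive weak data from known coordinate estimates.

The harmonic radius estimate of M. Anderson [5] and of M. Anderson and J. Cheeger [6] is needed in the following local form; see E. Hebey and M. Herzlich [16].

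**(H)** *Let $k\ge1$ and $m<q<\infty$. On a ball $B(o,\delta)$ of a complete manifold without boundary, suppose the injectivity radius is at least $i_0>0$. Suppose also that, on this ball, $\operatorname{Ric}\ge-\Lambda g$ if $k=1$, and $|\nabla^j\operatorname{Ric}|\le\Lambda$ for $j\le k-2$ if $k\ge2$. Then some ball $B(o,r_0)$ carries harmonic coordinates in which $g_m/2\le g\le2g_m$ and $\|g\|_{W_q^k}\le C$. The numbers $r_0>0$ and $C$ depend only on $m,k,q,\delta,i_0,\Lambda$.*

The device of applying (H) on a tangent space is known from [9] and [19]. In particular, the case $k=1$, $\rho=1$ of the next theorem is contained in [19, Section 2].

**Theorem 9.1.** *Let $\partial M=\emptyset$, and let $\rho$ be Lipschitz continuous with respect to $g$. Suppose there is $\varepsilon>0$ such that, for each $x$, the map $\exp_x$ is defined and has no critical points on $\{|v|<\varepsilon\rho(x)\}$. Assume*
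$$
\operatorname{Ric}\ge-c\rho^{-2}g\quad\text{if }k=1,\qquad\quad|\nabla^j\operatorname{Ric}|\le c\rho^{-2-j},\ \ 0\le j\le k-2,\quad\text{if }k\ge2 .
$$
*Then there is a weak singularity datum of class $(k,q)$ for every $q\in(m,\infty)$.*

*Proof.* (1) Decrease $\varepsilon$ so that $1/2\le\rho/\rho(x)\le2$ on each ball $B(x,\varepsilon\rho(x))$. Fix $x$ and rescale so that $\rho(x)=1$. Endow $B:=\{|v|<\varepsilon\}\subset T_xM$ with $\tilde g:=\exp_x^*g$. By the Gauss lemma, $v\mapsto|v|$ is $1$-Lipschitz for $\tilde g$.

Let $|y|<\varepsilon/8$. The exponential map $E$ of $\tilde g$ at $y$ is defined on $\{|w|<\varepsilon/2\}$. It has no critical points there, by the hypothesis at the point $\exp_xy$.

(2) Let $w_0$ be the initial velocity of the geodesic $s\mapsto(1-s)y$. Then $E(w_0)=0$ and $|w_0|=|y|$. By the Gauss lemma for $E$, each radial segment from $0$ of length less than $3\varepsilon/8$ lifts through $E$, starting at $w_0$. The end points define a continuous map $G$ on $\{|v|<3\varepsilon/8\}$ with $EG=\mathrm{id}$ and $G(y)=0$.

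On $\{|w|<\varepsilon/4\}$ the map $GE$ is a lift of $E$ which fixes $0$, hence it is the identity. So the injectivity radius of $\tilde g$ at $y$ is at least $\varepsilon/4$.

(3) Make $\tilde g$ complete by enlarging it on $\{|v|>3\varepsilon/4\}$, and apply (H) at $0$ with $r_0\le\delta=\varepsilon/8$. The range of the chart, centered at $0$, contains a cube of fixed size. Composing a fixed dilation, the inverse chart, and $\exp_x$ gives a parametrization $f_x$ with $f_x(0)=x$. It satisfies (2.1)(ii) and (2.2) uniformly in $x$. Now apply Lemma 3.1(ii). ∎

If $M$ is complete and has bounded sectional curvature, then Rauch's theorem shows that these hypotheses hold with $\rho=1$ and $k=2$.

We turn to manifolds with boundary. Let $\mathrm{Rm}$ be the curvature tensor and $\mathrm{II}$ the second fundamental form of $\partial M$. We consider the condition
$$
M\text{ is connected and metrically complete},\qquad|\nabla^j\mathrm{Rm}|\le c,\quad|\nabla_{\partial M}^j\mathrm{II}|\le c,\quad0\le j\le k.\tag{9.1}
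$$
For $y\in\partial M$ let $c_y$ be the geodesic with initial velocity $\nu(y)$, and put $F(y,t):=c_y(t)$. The boundary has a *uniform collar* if $F$ maps $\partial M\times[0,\varepsilon_0)$ diffeomorphically onto an open set for some $\varepsilon_0>0$. This condition is void if $\partial M=\emptyset$.

We use the following local estimate of Th. Schick [21, Theorem 2.5].

**(S)** *Suppose the bounds in (9.1) hold on a geodesic normal chart, or on a boundary chart $(t,v)\mapsto F(\exp_y^{\partial M}v,t)$ with domain $[0,r_2)\times\{|v|<r_1\}$. If the radii of the chart are at most $R_0$, then $g_{ij}$, $g^{ij}$, and their derivatives of order at most $k$ are bounded by $C$. The numbers $R_0>0$ and $C$ depend only on $m$, $k$, and the bounds in (9.1).*

If such a map is only a local diffeomorphism, we apply (S) to the pulled-back metric, for which the identity is a chart of the same kind.

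**Theorem 9.2.** *If (9.1) holds with $k\ge1$ and $\partial M$ has a uniform collar, then $(M,g,1)$ has a weak singularity datum of class $(k,\infty)$. Its constants depend only on $m$, $k$, the bounds in (9.1), and $\varepsilon_0$.*

*Proof.* The boundary is complete, and its curvature is bounded by the Gauss equation. By Rauch's theorem there is $r_1\le\min\{\varepsilon_0,R_0\}$ such that the boundary maps in (S) are local diffeomorphisms on $[0,r_1)\times\{|v|<r_1\}$. Composed with the dilation by $a:=r_1/m$, they become parametrizations on $Q\cap\mathbb H^m$. The images of $\frac12(Q\cap\mathbb H^m)$ contain all points at distance less than $a/2$ from $\partial M$.

At each remaining point, the exponential map is a local diffeomorphism on a ball of a fixed radius at most $a/2$, and we dilate in the same way. Now (S) and Lemma 3.1(ii) give the assertion. ∎

**Remark 9.3.** Suppose $\hat g=\rho^{-2}g$ satisfies the hypotheses of Theorem 9.2, and $|\hat\nabla^j\log\rho|_{\hat g}\le c$ for $1\le j\le k$. Then the datum obtained for $\hat g$ is of class $(k,\infty)$ for $(M,g,\rho)$. Indeed, $g_\kappa=(f_\kappa^*\rho/\rho_\kappa)^2f_\kappa^*\hat g$, and $\log(f_\kappa^*\rho/\rho_\kappa)$ is bounded in $BC^k$.

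## 10 Necessity of the Collar

Here $\rho=1$, we omit $\lambda$, and $\|\cdot\|_{j,p}$ is the norm of $W_p^j(M)$.

**Theorem 10.1.** *Suppose (9.1) holds with $k\ge3$, and let $1<p<\infty$. The following statements are equivalent.*

(i) *$\partial M$ has a uniform collar.*

(ii) *There is a weak singularity datum of class $(k,\infty)$.*

(iii) *There is a pair of maps which is, simultaneously for $j=1,2,3$, a retraction and a coretraction between an $\ell_p$-sum of copies of $W_p^j(\mathbb R^m)$ and $W_p^j(\mathbb H^m)$ and the space $W_p^j(M)$.*

(iv) *$[W_p^1(M),W_p^3(M)]_{1/2}=W_p^2(M)$.*

(v) *$\|u\|_{2,p}^2\le c\,\|u\|_{1,p}\|u\|_{3,p}$ for $u\in\mathcal D(M)$.*

The main point is that a manifold without a uniform collar contains long thin slabs, on which a quadratic polynomial in the normal variable violates (v). The two-sided structure of thin manifolds has been studied, for other purposes, by S. Alexander and R. Bishop [1].

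*Proof.* Theorem 9.2, Theorem 5.1, formula (6.1), and the interpolation inequality give (i)⇒(ii)⇒(iii)⇒(iv)⇒(v). We assume that (i) fails and disprove (v).

(1) *Rescaling.* For $y\in\partial M$ let
$$
\zeta(y):=\sup\{t\,;\,\operatorname{dist}(c_y(t),\partial M)=t\}\in(0,\infty].
$$
We use the standard properties of this function; see [20, Section 3]. It is continuous, and $F$ is a diffeomorphism on $\{t<\zeta(y)\}$. If $t<\zeta(y)$, then $y$ is the only boundary point nearest to $c_y(t)$. If $\zeta(y)<\infty$, then $c_y(\zeta(y))$ is a focal point or has a second nearest boundary point.

Since (i) fails, $\inf\zeta=0$. Let $R$ be large and $\delta:=R^{-3}$. All constants below are independent of $R$. We apply Ekeland's variational principle [12] to $\min\{\zeta,1\}$ on $\partial M$, endowed with the distance $d$ of $M$. It provides $y_0\in\partial M$ with
$$
\varepsilon:=\zeta(y_0)\le\delta,\qquad\zeta\ge\varepsilon-\delta\,d(\cdot,y_0).
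$$
From now on we use the metric $\varepsilon^{-2}g$. Then
$$
\zeta(y_0)=1,\qquad\zeta\ge1-\delta\,d(\cdot,y_0),\tag{10.1}
$$
and (v) implies
$$
\|\nabla^2u\|_p^2\le c\,\|u\|_{1,p}\bigl(\delta\|u\|_{2,p}+\|\nabla^3u\|_p\bigr),\qquad u\in\mathcal D(M).\tag{10.2}
$$

All boundary points $y$ considered below lie within distance $cR$ of $y_0$, so $\zeta(y)\ge0.9$. Hence $c_y(t)$ exists and is an interior point for $0<t<1.8$.

Curvature and second fundamental form are now $O(\delta)$. So $c_y$ has no focal point as long as $t\le3$ and $t$ does not exceed the time of first return to $\partial M$. On such a segment we apply (S), for the original metric and a sufficiently narrow chart centered at $y$. After rescaling we obtain, at the points of the segment,
$$
|\partial^\alpha(g_{ij}-\delta_{ij})|\le c\delta,\qquad|\alpha|\le3.\tag{10.3}
$$
In particular, $|\nabla\partial_t|\le c\delta$ for the pulled-back metric, and the differential of $(y,t)\mapsto y$ has norm at most $2$. To differentiate at return points, we regard $M$ as a domain in a Riemannian manifold without boundary.

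(2) *A cut-off function.* There are a constant $c_0$ and a function $0\le\eta\in\mathcal D(\partial M)$, supported in the intrinsic ball of radius $c_0R$ about $y_0$, such that
$$
|\nabla_{\partial M}^j\eta|\le cR^{-j}\quad(0\le j\le3),\qquad\int_{\partial M}\eta\ge A/c,\qquad A:=\operatorname{vol}(\operatorname{supp}\eta)>0.\tag{10.4}
$$
To see this, multiply the present metric by $R^{-2}$ on the component of $\partial M$ containing $y_0$. Since $\varepsilon R\le1$, the Gauss equation bounds its curvature up to order three, uniformly in $R$. Theorem 9.2, which is trivial in dimension one, gives a datum of class $(3,\infty)$ with uniform constants. Choose $\kappa$ with $y_0\in U_\kappa$, and put $\eta:=n_\kappa^{-1}f_{\kappa!}\chi$ for a fixed non-zero test function $\chi\ge0$ on $\frac12Q_\kappa$. Then (10.4) follows from (4.1), Lemma 3.2(i) and (iii), and the area formula.

(3) *A short chord.* The point $z:=c_{y_0}(1)$ has a second nearest boundary point $y_1$. Let $t_0$ and $t_1$ be the $t$-components of the local inverses of $F$ at $(y_0,1)$ and $(y_1,1)$. Their gradients at $z$ are distinct unit vectors. So $\{t_0=t_1\}$ is a hypersurface near $z$, and $X:=(\operatorname{grad}t_0+\operatorname{grad}t_1)(z)$ is tangent to it.

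Let $z(s)$ be a curve in this hypersurface with $z'(0)=-X$. Write $z(s)=F(y(s),t_0(z(s)))$ with $y(0)=y_0$. Two different boundary points are joined to $z(s)$ by paths of length $t_0(z(s))$. Hence, for small $s>0$,
$$
\zeta(y(s))\le t_0(z(s))=1-s|X|^2/2+o(s).
$$
On the other hand, (10.1) gives $\zeta(y(s))\ge1-2\delta|X|s+o(s)$. So $|X|\le4\delta$.

Now lift the continuation of $c_{y_0}$ beyond $z$ through $F$, starting at $(y_1,1)$. The lift is a geodesic with initial velocity $-\partial_t+O(\delta)$. By (10.3) its velocity keeps this form until it reaches $\{t=0\}$. Thus $c_{y_0}$ first returns to $\partial M$ at time $2+O(\delta)$, with velocity $-\nu+O(\delta)$.

(4) *A long slab.* Let $G$ be the set of all $y\in\partial M$ such that $c_y$ first returns to $\partial M$ at a time $\ell(y)<3$ and
$$
e(y):=|c_y'(\ell(y))+\nu|<1/2 .
$$
Such a return is transversal. So $G$ is open and $\ell$ is smooth on $G$.

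Let $y(s)$ be a unit speed curve in $G$. The velocity of the return point is $J+\ell'\partial_t$, where $J\perp\partial_t$ and $|J|\le2$. This velocity is orthogonal to $\nu$. Hence $\ell'\langle\partial_t,\nu\rangle=-\langle J,\partial_t+\nu\rangle$, which gives $|\ell'|\le3e$. By (10.3) and the bound on $\mathrm{II}$, the function $e(y(s))$ has Lipschitz constant at most $c\delta$.

Let $D\subset\partial M$ be the intrinsic ball of radius $c_0R+10$ about $y_0$. By step (3) and these estimates,
$$
e+|d\ell|\le cR^{-2},\qquad|\ell-2|\le c/R\tag{10.5}
$$
along each minimizing geodesic of $D$ starting at $y_0$, as long as it remains in $G$.

Such a geodesic cannot leave $G$. Indeed, let $y$ be its first point outside $G$. By completeness, the preceding chords converge to a segment $c_y|[0,\ell^*]$ in $M$ with $\ell^*=2+O(1/R)$. It ends at some $y^*\in\partial M$ with velocity $-\nu+O(R^{-2})$. By step (1) it lies in the interior for $0<t<1.8$. Lifting it backwards from $(y^*,0)$, as in step (3), we see that it also lies in the interior for $\ell^*-1\le t<\ell^*$. So $y\in G$, a contradiction.

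Thus $D\subset G$, and (10.5) holds on $D$. Consequently,
$$
F\colon\Omega:=\{(y,t)\,;\,y\in D,\ 0\le t\le\ell(y)\}\to M
$$
is a local diffeomorphism of manifolds with boundary.

(5) *Bounded multiplicity.* Suppose $F(y,t)=F(y',t')$, where both points lie in $\Omega$, $y,y'\in\operatorname{supp}\eta$, and $t\le t'$. Suppose also that the angle between $c_y'(t)$ and $c_{y'}'(t')$ is less than $\pi/3$. We claim that $(y,t)=(y',t')$. This is clear if $t'=0$.

Let $t'>0$. Lift the reversed segment $c_{y'}|[0,t']$ to $\Omega$, starting at $(y,t)$. The lift exists, since its first component moves by at most $6$. By (10.3), its second component decreases at a rate of at least $1/4$. So, by (10.5), it cannot end on the graph of $\ell$. Its end point is mapped to $y'\in\partial M$, hence it equals $(y',0)$. The lift arrives there orthogonally, so it is a vertical segment. This proves the claim.

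It follows that each point of $M$ has at most $c(m)$ preimages in $\Omega$ lying over $\operatorname{supp}\eta$.

(6) *The test function.* Put $v(y,t):=t^2\eta(y)$ on $\Omega$. Let $u:=F_!v\in\mathcal D(M)$ be its transfer, defined as in Section 4. Since $\partial_t^3v=0$, (10.3) and (10.4) give
$$
|v|+|\nabla v|+|\nabla^2v|\le c,\qquad|\nabla^3v|+|\Delta v-2\eta|\le c/R .
$$
The supports of $v$ and $u$ have volume at most $cA$. So, by step (5),
$$
\|u\|_{2,p}\le cA^{1/p},\qquad\|\nabla^3u\|_p\le cA^{1/p}/R .
$$
For large $R$ we also have
$$
\int_M\Delta u=\int_\Omega\Delta v\ge A/c .
$$
By Hölder's inequality, $\|\nabla^2u\|_p\ge A^{1/p}/c$. Inserting these estimates in (10.2) gives $1\le c/R$, which is false for large $R$. Hence (v) fails. ∎

## References

[1] S. B. Alexander and R. L. Bishop, Thin Riemannian manifolds with boundary, Math. Ann. 311 (1998), 55–70.

[2] H. Amann, Function spaces on singular manifolds, Math. Nachr. 286 (2013), 436–475; arXiv:1106.2033.

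[3] H. Amann, Anisotropic function spaces on singular manifolds, arXiv:1204.0606.

[4] H. Amann, Function spaces on uniformly regular and singular Riemannian manifolds, arXiv:2501.16845.

[5] M. T. Anderson, Convergence and rigidity of manifolds under Ricci curvature bounds, Invent. Math. 102 (1990), 429–445.

[6] M. T. Anderson and J. Cheeger, $C^\alpha$-compactness for manifolds with Ricci curvature and injectivity radius bounded below, J. Differential Geom. 35 (1992), 265–281.

[7] H. Auvray, The space of Poincaré type Kähler metrics on the complement of a divisor, J. Reine Angew. Math. 722 (2017), 1–64.

[8] J. Cheeger, M. Gromov, and M. Taylor, Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds, J. Differential Geom. 17 (1982), 15–53.

[9] X. Dai, G. Wei, and R. Ye, Smoothing Riemannian metrics with Ricci curvature bounds, Manuscripta Math. 90 (1996), 49–61.

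[10] A. Deleporte, J. Lagacé, and M. Rouveyrol, Metric-uniform spectral inequality for the Laplacian on manifolds with bounded sectional curvature, arXiv:2601.16176.

[11] M. Disconzi, Y. Shao, and G. Simonett, Some remarks on uniformly regular Riemannian manifolds, Math. Nachr. 289 (2016), 232–242.

[12] I. Ekeland, On the variational principle, J. Math. Anal. Appl. 47 (1974), 324–353.

[13] N. Große and C. Schneider, Sobolev spaces on Riemannian manifolds with bounded geometry: general coordinates and traces, Math. Nachr. 286 (2013), 1586–1613.

[14] Y. Han and B. Wang, The covariant Riesz transforms on Riemannian manifolds, arXiv:2603.22963.

[15] E. Hebey, Nonlinear Analysis on Manifolds: Sobolev Spaces and Inequalities, Courant Lecture Notes 5, 1999.

[16] E. Hebey and M. Herzlich, Harmonic coordinates, harmonic radius and convergence of Riemannian manifolds, Rend. Mat. Appl. (7) 17 (1997), 569–605.

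[17] S. Honda, L. Mari, M. Rimoldi, and G. Veronelli, Density and non-density of $C_c^\infty\hookrightarrow W^{k,p}$ on complete manifolds with curvature bounds, arXiv:2011.14630.

[18] R. Kobayashi, Kähler–Einstein metric on an open algebraic manifold, Osaka J. Math. 21 (1984), 399–418.

[19] P. Petersen, G. Wei, and R. Ye, Controlled geometry via smoothing, Comment. Math. Helv. 74 (1999), 345–363; arXiv:dg-ga/9508012.

[20] Y. Sakurai, Rigidity of manifolds with boundary under a lower Ricci curvature bound, Osaka J. Math. 54 (2017), 85–119; arXiv:1404.3845.

[21] Th. Schick, Manifolds with boundary and of bounded geometry, Math. Nachr. 223 (2001), 103–120; arXiv:math/0001108.

[22] H. Triebel, Interpolation Theory, Function Spaces, Differential Operators, North-Holland, 1978.

[23] H. Triebel, Theory of Function Spaces II, Birkhäuser, 1992.
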